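\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\inta{\int^{\infty}_{-\infty}}
\newcommand\into{\int^{\infty}_{0}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}
\title{A Short Proof of Fokas's Formulas for\\ Linear PDEs with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\vskip .2in

Fokas's solution of the Dirichlet and Neumann problems for the time-dependent Schr\"odinger equation with a potential on the half line is derived from one Green's identity and the residue theorem. The proof uses no completeness relation, Riemann--Hilbert problem or global relation. It also supplies a bound state term which is missing from the original formula. The same identity gives his integral representation for a generalized Laplace equation on the quarter plane.

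\section{Introduction}

The purpose of this paper is to give a short, self-contained proof of the formulas found by Fokas [1] for the following problems. Throughout, $u$ is real and $\int(1+x^2)|u(x)|\,dx<\infty$.

(i) The Schr\"odinger equation on the half line,
\begin{gather}
iq_t+q_{xx}+u(x)q=0,\qquad x>0,\quad 0<t<T,\label{S}\\
q(x,0)=q_0(x),\qquad Bq(\cdot,t)=g(t),\label{Sdata}
\end{gather}
where $Bf=f(0)$ (the Dirichlet problem) or $Bf=f_x(0)$ (the Neumann problem).

(ii) The Poincar\'e problem, with real data and real constants,
\begin{gather}
q_{xx}+q_{yy}+u(x)q=0,\qquad x>0,\quad y>0,\label{E}\\
(q_y+\gamma_1q)(x,0)=f(x),\qquad (q_x+\beta q_y+\gamma_2q)(0,y)=g(y).\label{Edata}
\end{gather}

\paragraph{A. Earlier Derivations}\ \

The proof in [1] follows the unified transform method [2]. For problem (i) it has three stages. A completeness relation is extracted from a Riemann--Hilbert problem with poles. The evolution of the associated transform is then computed, and it contains an unknown boundary value. Finally a global relation exchanges this value for another unknown term, which a further contour argument removes. Problem (ii) requires a second Riemann--Hilbert problem, posed on four rays. The method was extended to third order equations in [3], and dissipative equations with general coefficients are treated in [4].

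A shorter route to (i), mentioned in [1, \S4], is to expand in eigenfunctions which satisfy the homogeneous boundary condition. One must then first prove the expansion theorem [5], [6], and afterwards justify transforming the solution at real values of the spectral parameter.

\paragraph{B. The Present Derivation}\ \

Let $\mu$ be the Green's function of $-\partial_x^2-u-k^2$ applied to $q(\cdot,t)$. Green's identity gives
$$
i\mu_t-k^2\mu=q-\Psi g,
$$
where $\Psi(x,k)$ is known. We read this equation in two ways.

(a) {\it As an algebraic relation}, it shows that the integral of $k\mu$ over a large semicircle tends to $-i\pi q$.

(b) {\it As an ODE in $t$}, it determines $\mu$ from the data up to an entire function of $k^2$. Such a function contributes nothing to that integral, because $k^2$ describes a closed circle.

The residue theorem then gives the solution. No expansion theorem is needed beforehand, the unknown boundary value never appears, and for large $k$ we need only an upper bound for the Green's function. The facts about its poles and about the point $k=0$ are usually proved one at a time, see [7, Ch.~4] and [8]. Here they all follow from the single inequality \eqref{zeros}.

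The tools are classical. Integrating a Green's function over large contours is the method of Cauchy, used in this setting by Titchmarsh [5] and Newton [6], and applied to initial-boundary value problems by Rasulov [9]. Up to sign and the forcing term, the displayed equation is the $t$-part of the Lax pair in [1]. The Volterra estimates in the Appendix are as in [10], and \eqref{zeros} rests on Weyl's identity for $\Im(\bar\psi\psi_x)$. The contribution of this paper is the shortcut (a), (b), the unified treatment of the poles, and the correction described below.

\paragraph{C. Main Results and Organization}\ \

Write $L=-\partial_x^2-u$ and $W(f,h)=fh_x-f_xh$. For $\Im k\ge0$ let $\psi$ and $\Phi$ be the Jost solutions of $L\chi=k^2\chi$, with $\psi\sim e^{ikx}$ as $x\to+\infty$ and $\Phi\sim e^{-ikx}$ as $x\to-\infty$. Set
$$
2ikA(k)=W(\Phi,\psi),\qquad \Delta(k)=B\psi(\cdot,k),\qquad \Psi(x,k)=\psi(x,k)/\Delta(k).
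$$
Any extension of $u$ to $x<0$ in the above class may be used. For the extension by zero we write $\phi,a$ in place of $\Phi,A$. These are the half line functions of [1]:
$$
\phi(0,k)=1,\qquad\phi_x(0,k)=-ik,\qquad 2ika(k)=\psi_x(0,k)+ik\psi(0,k).
$$
Let $\sigma(x,k)$ be the solution with $W(f,\sigma)|_{x=0}=Bf$ for all $f$. Thus $(\sigma,\sigma_x)$ at $x=0$ equals $(0,1)$ in the Dirichlet case and $(-1,0)$ in the Neumann case. The transforms of the data are
$$
\hat q_0(k)=\into\Phi q_0\,dx,\qquad \tilde q_0(k)=\into\psi q_0\,dx,\qquad
\hat g(k,t)=\int_0^te^{ik^2\tau}g(\tau)\,d\tau .
$$
Integrals over unbounded contours are cut off at $|k|=R$, with the same $R$ throughout a formula, and $R\to\infty$.

The main result, Proposition 2.1, is that the solution of (i) is
\begin{gather}
q(x,t)=\frac1{2\pi}\inta\frac{\psi(x,k)}{A(k)}\,\hat q(k,t)\,dk+q_b(x,t),\label{main}\\
\hat q(k,t)=e^{-ik^2t}\Big\{\hat q_0(k)-\frac{B\Phi}{\Delta(k)}\,\tilde q_0(k)+\frac{2kA(k)}{\Delta(k)}\,\hat g(k,t)\Big\}.\label{qhat}
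\end{gather}
Here $q_b$ is a finite sum over the zeros $\kappa_j$ of $\Delta$ in $\Im k>0$:
\begin{equation}
q_b=-2\sum_j\frac{\kappa_j\psi(x,\kappa_j)}{\dot\Delta(\kappa_j)}\,Q(\kappa_j,t),\qquad
Q(k,t)=e^{-ik^2t}\Big\{\into\sigma q_0\,dx+i\hat g(k,t)\Big\}.\label{qb}
\end{equation}

The argument in [1] takes $\Delta$ to have no zeros in $\Im k>0$. In that case $q_b=0$, and \eqref{main}, \eqref{qhat} are exactly Proposition 2.1 and equations (1.20), (1.21), (2.9) of [1], see Remark 2.1. However $\Delta$ can vanish, and then the formula without $q_b$ is false, see Example 2.1. We make no assumption about these zeros.

Section 2 contains the proof, followed by the version of the formula in the complex $k$-plane. Problem (ii) is treated in Section 3, and Section 4 contains further remarks. The elementary properties of $\psi$ and $\sigma$ are proved in the Appendix.

\section{The Time-Dependent Schr\"odinger Equation}

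Define the Green's function and its integral operator by
$$
G(x,\xi,k)=\frac{\sigma(\min(x,\xi),k)\,\psi(\max(x,\xi),k)}{\Delta(k)},\qquad
Gh(x)=\into G(x,\xi,k)h(\xi)\,d\xi .
$$
We use two facts from the Appendix. First, for $\Im k\geq0$ and large $|k|$,
\begin{equation}
|G(x,\xi,k)|\le \frac{C}{|k|}\,e^{-|x-\xi|\Im k},\qquad |\Psi(x,k)|\le Ce^{-x\Im k}.\label{bound}
\end{equation}
Second, $k/\Delta(k)$ is analytic in $\Im k>0$ apart from finitely many simple poles $\kappa_j$ on the imaginary axis, and it is continuous up to the whole real axis.

As in [1], we start from a solution with enough smoothness and decay. The following suffices.

\paragraph{Proposition 2.1} Let $q_0\in L^1(0,\infty)$ and let $g$ be continuous. Let $q\in C^1([0,T];L^r(0,\infty))$, for some $1\le r<\infty$, solve \eqref{S}, \eqref{Sdata}, with $q(\cdot,t)$ and $q_x(\cdot,t)$ bounded and locally absolutely continuous on $[0,\infty)$ for each $t$. Then \eqref{main}--\eqref{qb} hold for all $x>0$ and $0<t<T$.

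\paragraph{Proof}\ \

\noindent(a) {\it Green's identity.} Let $\Im k>0$, $\Delta(k)\ne0$, and $h=(L-k^2)q$. Every solution $\chi$ of $L\chi=k^2\chi$ satisfies $W(q,\chi)_x=\chi h$. Hence
$$
\int_0^x\sigma h\,d\xi=W(q,\sigma)-Bq,\qquad \int_x^\infty\psi h\,d\xi=-W(q,\psi).
$$
Multiply these by $\psi/\Delta$ and $\sigma/\Delta$ respectively, and add. Since $W(\psi,\sigma)=\Delta$, the result is
\begin{equation}
G(L-k^2)q=q-\Psi\,Bq.\label{green}
\end{equation}
Fix $x>0$ and put $\mu=Gq(x)$. As $Lq=iq_t$,
\begin{equation}
i\mu_t-k^2\mu=q-\Psi g.\label{key}
\end{equation}
In particular $q(x,t)$ is continuous in $t$.

\medskip
\noindent(b) {\it The semicircle.} Let $C_R$ be the arc $k=Re^{i\theta}$, $0<\theta<\pi$. On it, \eqref{bound} and H\"older's inequality give
$$
|\mu_t|=|Gq_t|\le CR^{-1}(R\sin\theta)^{1/r-1}\|q_t\|_r,\qquad |\Psi|\le Ce^{-xR\sin\theta}.
$$
The integrals of both bounds over $0<\theta<\pi$ tend to zero. So by \eqref{key},
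\begin{equation}
\int_{C_R}k\mu\,dk=i\int_0^\pi k^2\mu\,d\theta\longrightarrow-i\pi q(x,t).\label{arc}
\end{equation}
Solving \eqref{key} as an ODE in $t$ gives
$$
\mu=M-i\int_0^te^{-ik^2(t-\tau)}q(x,\tau)\,d\tau,\qquad M=e^{-ik^2t}\{Gq_0+i\Psi\hat g\}.
$$
The integral term is an entire function $E(k^2)$, and
$$
\int_{C_R}kE(k^2)\,dk=\frac12\oint_{|\lambda|=R^2}E(\lambda)\,d\lambda=0.
$$
Thus $\mu$ may be replaced in \eqref{arc} by the known function $M$.

The kernel $\Delta G$ is bounded in $\xi$, locally uniformly for $\Im k\ge0$, and $q_0\in L^1$. Hence $\Delta M$ is analytic in $\Im k>0$ and continuous in $\Im k\ge0$. The residue theorem yields
\begin{equation}
q(x,t)=\frac1{i\pi}\inta kM\,dk-2\sum_j\operatorname*{Res}_{k=\kappa_j}kM.\label{res}
\end{equation}

\noindent(c) {\it Identification of the terms.} At $\kappa_j$ the functions $\sigma$ and $\psi$ are proportional, so the numerator of $G$ equals $\psi(x,\kappa_j)\sigma(\xi,\kappa_j)$. The residues in \eqref{res} therefore give $q_b$.

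For real $k\ne0$ we have $G=\Psi(x,k)\sigma(\xi,k)$ if $\xi\le x$, whereas
\begin{equation}
kG=k\Psi(x,k)\sigma(\xi,k)+\Im\big(\psi(x,k)\overline{\psi(\xi,k)}\,\big),\qquad \xi\ge x.\label{odd}
\end{equation}
Indeed, both sides solve $L\chi=k^2\chi$ in $\xi$, and they have the same Cauchy data at $\xi=x$ because $\Im(\bar\psi\psi_x)=k$. The last term of \eqref{odd} is bounded and odd in $k$. So $kM$ may be replaced by $k\Psi Q$ in the integral in \eqref{res}.

Finally, comparing Cauchy data at $x=0$ shows that
\begin{equation}
\Delta\,\Phi-(B\Phi)\,\psi=-2ikA\,\sigma.\label{basis}
\end{equation}
Hence $\hat q=-2ikAQ/\Delta$. For real $k\neq0$ we have $A\ne0$, since $\Im(\bar\Phi\Phi_x)=-k$ prevents $\Phi$ from being a multiple of $\psi$. Therefore $k\Psi Q/(i\pi)=\psi\hat q/(2\pi A)$, and \eqref{res} is \eqref{main}. \hfill QED

\paragraph{Remark 2.1} In place of $q_b$, the formula in [1] has the sum
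$$
-i\sum_j\frac{\psi(x,k_j)}{\dot A(k_j)}\,\hat q(k_j,t)
$$
over the zeros $k_j$ of $A$ in $\Im k>0$. By \eqref{basis}, $\hat q(k_j,t)=0$ whenever it is defined, that is, whenever $\Delta(k_j)\ne0$. So this sum is zero, and the two formulas coincide if $\Delta$ has no zeros in $\Im k>0$.

\paragraph{Example 2.1} Suppose that $\Delta(\kappa)=0$ with $\Im\kappa>0$. Then $q=e^{-i\kappa^2t}\psi(x,\kappa)$ is a nonzero, exponentially decaying solution with $g=0$. For real $k\ne0$,
$$
(\kappa^2-k^2)\into\sigma q_0\,dx=\big[W(q_0,\sigma)\big]_0^\infty=0.
$$
Thus $\hat q\equiv0$, and the formula without $q_b$ returns zero. This occurs for the Dirichlet problem in the example of [1], where $p,x_0>0$ and
$$
u=\frac{2p^2}{\cosh^2p(x-x_0)},\qquad \psi=\frac{k+ip\tanh p(x-x_0)}{k+ip}\,e^{ikx},\qquad \kappa=ip\tanh px_0 .
$$

\subsection{The Representation in the Complex $k$-Plane}

Now use $\phi$ and $a$. By the Appendix, the zeros $k_j$ of $a$ in $\Im k>0$ are simple, imaginary and finite in number. Let $\partial D_1$ run from $i\infty$ to $0$ to $+\infty$, passing to the right of the $k_j$ {\it and} of the $\kappa_j$. With this contour, equation (1.24) of [1] needs no correction.

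\paragraph{Proposition 2.2} If in addition $g\in C^1$, then
$$
q=\frac1{2\pi}\inta\frac{\psi(x,k)}{a(k)}e^{-ik^2t}\hat q_0(k)\,dk
-i\sum_j\frac{\psi(x,k_j)}{\dot a(k_j)}e^{-ik_j^2t}\hat q_0(k_j)
+\frac1{2\pi}\int_{\partial D_1}Z\,dk,
$$
where $Z=\Psi e^{-ik^2t}\{2k\hat g-(B\phi)\tilde q_0/a\}$.

\paragraph{Proof} The integrand of \eqref{main} is $\psi e^{-ik^2t}\hat q_0/a+Z$. We move the integral of $Z$ across the second quadrant.

The function $Z$ is continuous at $k=0$. Indeed, $\Delta$ and $2ika$ have at most simple zeros there; in the Neumann case $B\phi=-ik$, and in the Dirichlet case they cannot both vanish. Integrating $\hat g$ by parts gives $Z=O(|e^{-ik^2t}|+|k|^{-1}e^{-x\Im k})$ in the second quadrant, so the integral over the large arc tends to zero.

The deformation therefore adds $i\sum\operatorname{Res}Z$. The points $k_j$ differ from the points $\kappa_j$, by \eqref{basis} and $B\phi\neq0$. Also by \eqref{basis}, $(B\phi)\tilde q_0$ equals $\Delta\hat q_0$ at $k_j$ and $2ika\into\sigma q_0\,dx$ at $\kappa_j$. So the $k_j$ contribute the stated sum, and the $\kappa_j$ contribute $-q_b$. \hfill QED

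\section{The Generalized Laplace Equation}

In this section $\sigma$, $\Psi$ and $G$ are those of the Dirichlet case. Following [1], we assume that $a$ has no zeros in $\Im k>0$. Then $\psi(0,k)\ne0$ for $\Im k\ge0$, see part (c) of the Appendix.

We consider a real solution of \eqref{E} with the following smoothness and decay. The map $y\mapsto q(\cdot,y)\in L^1$ is $C^2$ for $y>0$, and it and its derivative are bounded and continuous for $y\ge0$. For $y>0$, the functions $q$ and $q_x$ are locally absolutely continuous in $x\geq0$ and vanish as $x\to\infty$. Finally $q(0,\cdot)\in W^{1,1}$ and $q_x(0,\cdot)\in L^1$.

\paragraph{Proposition 3.1} For $x,y>0$,
\begin{equation}
q(x,y)=\frac1\pi\Im\Big\{\int_0^{i\infty}e^{-ky}\Psi(x,k)g_0(k)\,dk-\into e^{-ky}\psi(x,k)\rho(k)\,dk\Big\},\label{rep}
\end{equation}
where
$$
g_0(k)=\into e^{ky}q(0,y)\,dy,\qquad \rho(k)=\frac{g_0(-k)-2kS(k)}{\psi(0,k)},\qquad S(k)=\into\sigma(x,k)q(x,0)\,dx.
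$$
By \eqref{basis}, this is the representation (3.1)--(3.4) of [1].

\paragraph{Proof} Put $\mu=Gq(x)$. Since $Lq=q_{yy}$, identity \eqref{green} becomes
\begin{equation}
\mu_{yy}-k^2\mu=q-\Psi\,q(0,y),\label{key2}
\end{equation}
and by continuity this holds for real $k$ too. The limit \eqref{arc} follows as before. There are no poles, and $\mu(-k)=\overline{\mu(k)}$ for real $k$, so
$$
q=\frac1\pi\into2k\Im\mu\,dk .
$$
Let $k>0$. Taking the imaginary part of \eqref{key2} removes the unknown term $q$. Moreover $\Im\mu$ is bounded in $y$, and by \eqref{odd} it equals $S\Im\Psi$ at $y=0$. Solving the ODE gives
$$
2k\Im\mu=\Im\{\Psi I-e^{-ky}\psi\rho\},\qquad I=\into e^{-k|y-\eta|}q(0,\eta)\,d\eta .
$$
In the first quadrant $\Psi I$ is analytic, and it is $O(|k|^{-1}e^{-x\Im k})$ by an integration by parts. So its integral can be rotated to the positive imaginary axis. There $\Psi$ is real, $dk$ is imaginary, and $\Re I=\Re(e^{-ky}g_0(k))$. This gives \eqref{rep}. \hfill QED

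\medskip
The boundary conditions are now imposed by essentially the algebra of [1]. The next statement contains Propositions 3.2 and 3.3 of that paper. Put
\begin{gather*}
D=\psi_x(0,k)+(\gamma_2-\beta k)\psi(0,k),\qquad H=\into\psi f\,dx+\psi(0,k)\into e^{ky}g\,dy,\\
\omega=\frac{k+\gamma_1}{k-\gamma_1},\qquad F=\frac{H+\omega\bar H}{D},\qquad N=\frac{2k\into\sigma f\,dx}{(k-\gamma_1)\psi(0,k)} .
\end{gather*}

\paragraph{Proposition 3.2} Let $q$ also satisfy \eqref{Edata}. Then $g_0$ is analytic and $O(1/k)$ in $\Re k<0$, and away from the zeros of the denominators,
\begin{align}
g_0(k)+\omega\frac{\bar D}{D}\,g_0(-k)&=\frac{2k\beta\psi(0,k)}{(k-\gamma_1)D}\,q(0,0)+F,&&\arg k=\frac\pi2,\label{jump}\\
\rho(k)&=N-\omega\,\frac{g_0(-k)}{\psi(0,k)},&&k>0.\label{rho}
\end{align}
The jump across the negative imaginary axis follows from \eqref{jump} by $k\to-k$. If $\beta=0$ and $\gamma_1<0$, then \eqref{rep} holds with $g_0$ and $\rho$ replaced by the known functions $F$ and $N$.

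\paragraph{Proof} The first claim follows from $q(0,\cdot)\in W^{1,1}$. Let $\Re k<0$, and let $\chi$ solve $L\chi=k^2\chi$ with $\chi,\chi_x$ bounded. Then $V(y)=\into\chi q\,dx$ satisfies $V''-k^2V=-W(q,\chi)|_{x=0}$. Integration against $e^{ky}$ gives the global relation
$$
kV(0)-V'(0)+\into e^{ky}\,W(q,\chi)|_{x=0}\,dy=0 .
$$
Take $\chi=\sigma$, replace $k$ by $-k$ with $k>0$, and use \eqref{Edata}. This gives $(k-\gamma_1)S=g_0(-k)-\into\sigma f\,dx$, which is \eqref{rho}.

Next take $\chi=\psi$, use \eqref{Edata}, and integrate $q_y(0,y)$ by parts:
$$
(k+\gamma_1)V(0)+Dg_0(k)=\beta\psi(0,k)q(0,0)+H .
$$
By continuity this holds on $\arg k=\pi/2$, where $V(0)$ and $\psi$ are real. Eliminating $V(0)$ between this equation and its complex conjugate gives \eqref{jump}.

If $\beta=0$, then $D$ is real on that ray and its zeros there are isolated. On inserting \eqref{jump} and \eqref{rho} into \eqref{rep}, the unknown terms combine into the integral of $e^{-ky}\Psi\omega\,g_0(-k)$ around the first quadrant. For $\gamma_1<0$ this function is analytic and decays exponentially in that quadrant, so the integral vanishes. \hfill QED

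\paragraph{Remark 3.1} For $\beta=0$ we have $\bar F=F/\omega$. Writing out the imaginary part in \eqref{rep} then gives equation (3.26) of [1], with a misprint corrected: the factor $-e^{-ky}$ in its last integral should be $+e^{ky}$.

\section{Discussion}

1. In the proof of Proposition 2.1 the unknown solution is integrated only against exponentially decaying kernels, and only the data are transformed at real $k$. This is why $q(\cdot,t)$ and $q_t(\cdot,t)$ need not be integrable, so that the natural class $r=2$ is covered without a Plancherel theorem. For the existence theory of the Dirichlet problem see [11].

2. The functions $\Phi$ and $A$ enter that proof only through the change of basis \eqref{basis}. The half line and full line formulas of [1] are therefore the same formula, and the discrete part of the solution is governed by the zeros of $\Delta$ and not by those of $A$.

\section*{Appendix -- The Eigenfunctions}
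\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout, $x\ge0$ and $\Im k\ge0$.

\medskip
\noindent(a) {\it Bounds.} The function $m=e^{-ikx}\psi$ is defined by
$$
m(x,k)=1-\int_x^\infty K(\xi-x,k)u(\xi)m(\xi,k)\,d\xi,\qquad K(z,k)=\int_0^ze^{2iks}\,ds,
$$
and so $m_x=\int_x^\infty e^{2ik(\xi-x)}um\,d\xi$. We have $|K|\le\min(z,1/|k|)$ and $|\partial_kK|\le z^2$. Put $U(x)=\int_x^\infty(1+\xi^2)|u|\,d\xi$. The $n$th term of the iteration series is bounded by $U^n/n!$, and its $k$-derivative by $nU^n/n!$.

Hence $m$ and $m_x$ are uniformly bounded, analytic for $\Im k>0$, and $C^1$ in $k$ up to the real axis. Also $m=1+O(1/k)$, and $(m,m_x)\to(1,0)$ as $x\to\infty$, uniformly in $k$. Since $u$ is real, $\psi(x,-\bar k)=\overline{\psi(x,k)}$. For real $k$ the constant $\Im(\bar\psi\psi_x)$ equals its limit $k$; similarly $\Im(\bar\Phi\Phi_x)=-k$.

Let $\nu=0$, $\sigma_0=k^{-1}\sin kx$ in the Dirichlet case, and $\nu=1$, $\sigma_0=-\cos kx$ in the Neumann case. The function $\sigma$ is entire in $k$ and satisfies
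$$
\sigma(x,k)=\sigma_0-\int_0^x\frac{\sin k(x-\xi)}{k}\,u(\xi)\sigma(\xi,k)\,d\xi .
$$
Gronwall's inequality gives $|\sigma|\le|k|^{\nu-1}\exp(x\Im k+\|u\|_1/|k|)$. Since $\Delta=(ik)^\nu(1+O(1/k))$, the bounds \eqref{bound} follow. Likewise $a=1+O(1/k)$.

\medskip
\noindent(b) {\it Zeros.} Let $d(k)$ be any of $\psi(0,k)$, $\psi_x(0,k)$ and $w(k)=2ika(k)$. On each half disc $|k|\le R$, $\Im k\ge0$, there is $c>0$ such that
\begin{equation}
|d(k)|\ge c\,|\Re k|.\label{zeros}
\end{equation}
To see this, choose $X$ such that $|m|\ge\frac12$ for $x\ge X$ and all $k$. For $\Im k>0$, integrating $\partial_x\Im(\bar\psi\psi_x)=-\Im(k^2)|\psi|^2$ gives
$$
\Im(\bar\psi\psi_x)|_{x=0}=J\Re k,\qquad J=2\Im k\into|\psi|^2dx\ge\tfrac14e^{-2X\Im k},
$$
and therefore
\begin{equation}
\Im\big(\overline{\psi(0,k)}\,w(k)\big)=\big(J+|\psi(0,k)|^2\big)\Re k.\label{flux}
\end{equation}
All three functions are bounded and continuous on the half disc, so \eqref{zeros} follows.

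By \eqref{zeros}, every zero $\kappa$ of $d$, including a possible zero at the origin, lies on the imaginary axis. Applying \eqref{zeros} at $\kappa+\varepsilon$ with $\varepsilon$ real shows that $\dot d(\kappa)\ne0$. So the zeros are simple and isolated. They are finite in number, since there are none for large $|k|$, and $k/d(k)$ is continuous at $k=0$.

\medskip
\noindent(c) {\it If $a\ne0$ for $\Im k>0$, then $\psi(0,k)\ne0$ for $\Im k\ge0$.} This is used only in Section 3. The function $v=\psi(0,k)/w(k)$ is analytic for $\Im k>0$ and real on the imaginary axis. By \eqref{flux}, $\Im v<0$ for $\Re k>0$. The Cauchy--Riemann equations then show that $v(ip)$ is nondecreasing in $p>0$. For large $P$ we have $v(iP)\sim-1/(2P)<0$, so
$$
|\psi(0,ip)|\ge|v(iP)|\,|w(ip)|
$$
for $0<p\le P$, and by continuity for $p=0$. A zero of $\psi(0,ip)$ would thus force $\psi=\psi_x=0$ at $x=0$, which is impossible. By (b) there are no zeros off the imaginary axis.

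\end{document}
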